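\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbb T}
\newcommand{\dD}{\dot\Delta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[The pressureless Navier--Stokes system with bounded density]
{Sharp global well-posedness, optimal decay and blow-up for the pressureless Navier--Stokes system with merely bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible pressureless Navier--Stokes system in $\R^d$, $d\ge2$. We prove global well-posedness and uniform stability for every measurable initial density between two positive constants, provided that the initial momentum is small in $\dot B^{d/p-1}_{p,1}$ for some finite $p$. No regularity, smallness or far-field limit is required of the density. The result is sharp in several respects. In every other critical Besov space, arbitrarily small smooth data produce arbitrarily large densities in arbitrarily short time. Smallness cannot be removed, even for $d=2$: every sufficiently large multiple of a nonzero, smooth, compactly supported, inward radial velocity makes a constant density blow up in finite time. We also give necessary and sufficient conditions on the initial momentum for upper and two-sided algebraic decay of the velocity. In the framework of Li, Ni and Zhang, we remove the low-frequency hypothesis on the density and the low-frequency smallness from the optimal decay estimates.
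\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system and related results}
We are concerned with the compressible pressureless Navier--Stokes system
\begin{equation}\label{PNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)=\cL u:=\mu\Delta u+(\mu+\nu)\nabla\dv u,\\
&(\rho,\rho u)|_{t=0}=(\rho_0,m_0),
\end{aligned}\right.
\end{equation}
in $\R^d$, $d\ge2$. Here $\rho$ is the density, $u$ the velocity and $m=\rho u$ the momentum. The viscosities satisfy $\mu>0$ and $\lambda:=2\mu+\nu>0$. Our only hypothesis on the measurable function $\rho_0$ is
\begin{equation}\label{rho}
0<\rho_*\le\rho_0\le\rho^*<\infty .
\end{equation}
The system arises in models of collective behavior \cite{DMT} and as the high Mach number limit of the barotropic Navier--Stokes system \cite{NZ}. It is invariant under $(\rho,u)\mapsto(\rho,hu)(h^2t,hx)$ for $h>0$, and spaces with this invariance are called critical.

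For the barotropic system, the critical theory goes back to Danchin \cite{D00}. That system is locally well-posed for $(\rho_0-1,u_0)\in\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ without vacuum when $1<p<2d$ \cite{D14}, and ill-posed for $d=3$, $p>6$ \cite{CMZ}. A low-frequency condition on the momentum is used in the global theory of \cite{GSY}. For certain pressure laws, imploding solutions in $\R^3$ were constructed in \cite{MRRS,BCG}.

For \eqref{PNS}, densities close to a constant were treated by Danchin, Mucha and Tolksdorf \cite{DMT} and by Guo, Tang and Zhao \cite{GTZ}. Li, Ni and Zhang \cite{LNZ} proved global well-posedness for all $d\ge2$ when $(\rho_0-1,u_0)$ is small in $\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$. They obtained decay rates up to order $\frac d2+1$ under two further hypotheses on the low frequencies: $\rho_0-1\in\dot B^{\sigma_0+1}_{2,\infty}$, and $u_0$ is small in $\dot B^{\sigma_0}_{2,\infty}$.

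Large density variations are allowed in the following works. H.~Xu \cite{Xu} proved maximal $L^1$ regularity for the Lam\'e system with a rough density. He deduced global well-posedness for small $u_0\in\dot B^{d/p-1}_{p,1}$ when $\rho_0$ is a multiplier of that space. Under \eqref{rho} alone, Danchin \cite{D24} treated $d=2$ with $u_0$ small in the Lorentz space $L^{2,1}$, and Wang, Wu and Xu \cite{WWX} treated $d=3$ with $u_0$ small in $\dot B^{1/2}_{2,1}$. Recently L.~Xu and Zhong \cite{XZ} allowed vacuum for $d=3$, with $\rho_0-\rho_\infty\in H^1\cap W^{1,q}$, $3<q<6$, and $\|\rho_0\|_{L^\infty}^3\|\sqrt{\rho_0}u_0\|_{L^2}^2\|\nabla u_0\|_{L^2}^2$ small.

These results leave three questions open. Is \eqref{rho} sufficient in every dimension? Which critical Besov spaces can be used? Is smallness needed at all, in particular in the energy-critical dimension $d=2$? We answer all three, and we characterize the decay of the solutions.

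\subsection{Notations and basic facts}
We write $\|\cdot\|_q$ for the $L^q(\R^d)$ norm, $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $d,\mu,\nu,\rho_*,\rho^*$ and the exponents. The dyadic blocks $\dD_k$, the homogeneous Besov spaces $\dot B^s_{q,r}$ and the Chemin--Lerner spaces $\widetilde L^\varrho(\dot B^s_{q,r})$ are those of \cite{BCD}. We put $(\nabla u)_{ij}=\partial_ju_i$ and $\bT M=\mu M+(\mu+\nu)(\operatorname{tr}M)I$, so that $\cL u=\dv(\bT\nabla u)$. The material derivative is $\dot f=\partial_tf+u\cdot\nabla f$.

Throughout the paper,
\[
d<p<\infty,\qquad \gamma_c:=1-\frac dp,\qquad \bB:=\dot B^{d/p}_{p,1}.
\]
Since $\dot B^{d/p-1}_{p,1}$ increases with $p$, the restriction $p>d$ excludes no data. The space $\bB$ is a Banach algebra. It embeds in the space $C_0$ of continuous functions vanishing at infinity.

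For $1<q<\infty$, $0<\gamma<2$ and $0<T\le\infty$, let $E^\gamma_q(T)$ be the Banach space with norm
\[
\|v\|_{E_q^\gamma(T)}:=\|v\|_{L^{2/\gamma}(0,T;L^q)}+\|\nabla v\|_{L^1(0,T;\dot B^{1-\gamma}_{q,1})}.
\]
The critical space is $E(T):=E_p^{\gamma_c}(T)$, and $E:=E(\infty)$. The inequality $\|v\|_\infty^{p+d}\lesssim\|v\|_p^p\|\nabla v\|_\infty^d$ gives $E(T)\hookrightarrow L^2(0,T;L^\infty)$.

\begin{defn}\label{def}
A \emph{solution} on $[0,T)$ is a pair with $\rho\in L^\infty((0,T')\times\R^d)$ and $u\in E(T')$ for all $T'<T$, such that
\[
\iint\rho\dot\varphi+\int\rho_0\varphi(0)=0,\qquad
\iint\big(\rho u\cdot\dot\phi-\bT\nabla u:\nabla\phi\big)+\langle m_0,\phi(0)\rangle=0
\]
for all scalar $\varphi$ and vector $\phi$ in $C_c^\infty([0,T)\times\R^d)$. Its flow $X$ is given by $\partial_tX=u(t,X)$, $X(0,y)=y$. Its Lagrangian velocity is $v:=u\circ X$.
\end{defn}

Following \cite{Br,BSXZ}, let $\dot{\mathcal B}^s_{q,\infty}$ be the set of $f\in\dot B^s_{q,\infty}$ such that $\inf_j2^{sk_j}\|\dD_{k_j}f\|_q>0$ for some sequence of integers $k_j\to-\infty$ with bounded gaps.

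\subsection{Main results}

\begin{thm}[Global well-posedness]\label{T1}
Let $d\ge2$ and $d<p<\infty$. Let $\rho_0$ satisfy \eqref{rho} and let $m_0\in\dot B^{d/p-1}_{p,1}$. Then \eqref{PNS} has a unique maximal solution on an interval $[0,T^*)$, and
\[
u\in C((0,T^*);W^{2,p})\cap C^1((0,T^*);L^p).
\]
There is $\delta_0=\delta_0(d,p,\mu,\nu,\rho_*,\rho^*)>0$ such that, if
\begin{equation}\label{small}
\|m_0\|_{\dot B^{d/p-1}_{p,1}}\le\delta_0,
\end{equation}
then $T^*=\infty$, $\rho_*/2\le\rho\le2\rho^*$, and
\begin{equation}\label{main}
\|u\|_E+\sup_{t>0}\Big(\|m(t)\|_{\dot B^{d/p-1}_{p,1}}+t\|\nabla u(t)\|_{\bB}\Big)\le C\|m_0\|_{\dot B^{d/p-1}_{p,1}}.
\end{equation}
\end{thm}

\begin{rem}
Real interpolation gives $L^{d,1}\hookrightarrow\dot B^{d/p-1}_{p,1}$, and $\dot B^{d/2-1}_{2,1}\hookrightarrow L^{d,1}$ for $d\ge3$. Hence \eqref{small} holds whenever $u_0$ is small in $L^{d,1}$. This covers the data of \cite{D24,WWX} and extends those results to all dimensions. The data of \cite{LNZ,Xu} are covered too, since there $\rho_0$ is a multiplier of the velocity space. The solution of \cite{LNZ} has $u\in E$, so it coincides with ours.

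The class \eqref{small} is much larger even for $d=2,3$. Take $1/\rho_0=2+\cos Nx_1$ and $m_0=N^\alpha\cos(Nx_1)\phi$, with $0<\alpha<\gamma_c$ and $0\neq\widehat\phi\in C_c^\infty$. Then \eqref{small} holds for large $N$, whereas $N^{-\alpha}u_0\rightharpoonup\phi/2$. These velocities are unbounded even in the sense of distributions.
\end{rem}

\begin{thm}[Uniform stability]\label{T2}
Let $(\rho_0,m_0)$ and $(\bar\rho_0,\bar m_0)$ satisfy \eqref{rho} and \eqref{small}. Then, on the whole time interval $\R_+$, the corresponding solutions satisfy
\begin{multline*}
\|v-\bar v\|_E+\|\nabla X-\nabla\bar X\|_{L^\infty(\bB)}+\|\rho\circ X-\bar\rho\circ\bar X\|_{L^\infty(L^\infty)}+\|u-\bar u\|_{L^2(L^\infty)}\\
\le C\Big(\|\rho_0-\bar\rho_0\|_\infty+\|m_0-\bar m_0\|_{\dot B^{d/p-1}_{p,1}}\Big).
\end{multline*}
\end{thm}

\begin{rem}
The densities have to be compared along the flows. The Lipschitz bound for the Eulerian difference $\rho-\bar\rho$ stated in \cite[Theorem 1.2]{LNZ} does not hold; see Remark \ref{R3}.
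\end{rem}

We turn to decay. Call $(q,\gamma)$ \emph{admissible} if
\begin{equation}\label{adm}
1<q<\infty,\qquad 1-\frac d{\max\{p,q\}}<\gamma<1+\frac d{\max\{p,q'\}},
\end{equation}
where $q'$ is the conjugate exponent. For $\ell\ge q$ put $\gamma_\ell:=\gamma+\frac dq-\frac d\ell$. In the next three theorems the constants may depend on the solution.

\begin{thm}[Upper bound]\label{T3}
Let $(\rho,u)$ be a global solution from Theorem \ref{T1} with $u\in E$, as is the case under \eqref{small}. Let $(q,\gamma)$ be admissible. Then
\begin{equation}\label{iff}
m_0\in\dot B^{-\gamma}_{q,\infty}\quad\Longleftrightarrow\quad\sup_{t>0}t^{\gamma/2}\|u(t)\|_q<\infty .
\end{equation}
In that case, for each $\ell\in[q,\infty)$ and all large $t$,
\begin{equation}\label{up}
\|\nabla^nu(t)\|_\ell\lesssim t^{-(n+\gamma_\ell)/2},\qquad n=0,1,2 .
\end{equation}
\end{thm}

\begin{thm}[Lower bound]\label{T4}
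In Theorem \ref{T3}, let $m_0\in\dot B^{-\gamma}_{q,\infty}$ and $\ell\in[q,\infty)$. If $m_0\in\dot{\mathcal B}^{-\gamma_\ell}_{\ell,\infty}$, then for all large $t$,
\[
\|\nabla^nu(t)\|_\ell\approx t^{-(n+\gamma_\ell)/2},\qquad n=0,1,2 .
\]
Conversely, if $\|u(t)\|_q\gtrsim t^{-\gamma/2}$ for all large $t$, then $m_0\in\dot{\mathcal B}^{-\gamma}_{q,\infty}$.
\end{thm}

\begin{rem}
The pair $(\frac d{d-1},1)$ is admissible for every $p$. So if $m_0\in L^1$ satisfies \eqref{small} and $\int m_0\ne0$, then
\[
\|\nabla^nu(t)\|_\ell\approx t^{-\frac d2(1-\frac1\ell)-\frac n2},\qquad n=0,1,2,\quad\tfrac d{d-1}\le\ell<\infty .
\]
These are the rates of the heat kernel, although $\rho_0$ is only measurable and $\|m_0\|_1$ may be large.
\end{rem}

In the setting of \cite{LNZ}, the same ideas remove both additional hypotheses of \cite[Theorems 1.4--1.5]{LNZ}. The nondegeneracy condition for the lower bound is placed on the momentum.

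\begin{thm}[Decay in the $L^2$ framework]\label{T5}
Let $\sigma_0\in[-\frac d2,\frac d2-1)$, and let $(\rho_0-1,u_0)$ be sufficiently small in $\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$. If $u_0\in\dot B^{\sigma_0}_{2,\infty}$, with a norm of any size, then
\[
\|u(t)\|_{\dot B^\sigma_{2,1}}\lesssim t^{-(\sigma-\sigma_0)/2},\qquad t\ge2,\quad\sigma_0<\sigma\le\tfrac d2+1 .
\]
If moreover $\rho_0u_0\in\dot{\mathcal B}^{\sigma_0}_{2,\infty}$, the reverse inequality holds for all large $t$.
\end{thm}

The last two theorems show that Theorem \ref{T1} is sharp. A vector field is \emph{radial} if it has the form $U(|x|)x/|x|$, and \emph{inward} if in addition $U\le0$.

\begin{thm}[Blow-up for large data]\label{T6}
Let $d\ge2$, and let $\rho_0$ be radial and satisfy \eqref{rho}, for instance $\rho_0\equiv1$. Let $w_0\in C_c^\infty$ be a nonzero inward radial field. There are $A_0,K>0$ such that, for all $A\ge A_0$, the solution with $m_0=A\rho_0w_0$ satisfies
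\[
T^*\le K/A\qquad\text{and}\qquad\limsup_{t\uparrow T^*}\|\rho(t)\|_\infty=\infty .
\]
\end{thm}

\begin{thm}[Optimality of the framework]\label{T7}
Let $d\ge2$.

{\rm(i)} Let $p_1,q\in[1,\infty]$ with $q>1$ or $p_1=\infty$. For every $\eps>0$ there is $u_0\in C_c^\infty$ with $\|u_0\|_{\dot B^{d/p_1-1}_{p_1,q}}\le\eps$ such that the solution with data $(1,u_0)$ satisfies $\|\rho(t)\|_\infty>1/\eps$ at some time $t<\min\{\eps,T^*\}$.

{\rm(ii)} Let $\rho^*=1$. The estimate $\|\nabla u\|_{L^1(\R_+;L^\infty)}\le C\|m_0\|_{\dot B^{d/p-1}_{p,1}}$, which is contained in \eqref{main}, cannot hold with $C$ independent of $\rho_*$, however small $\delta_0=\delta_0(\rho_*)$ is chosen.
\end{thm}

\begin{rem}
Thus smallness of $m_0$ in $\dot B^{d/p_1-1}_{p_1,q}$ controls the density if and only if $p_1<\infty$ and $q=1$. We do not treat vacuum. By (ii), the estimate \eqref{main} does not extend to that case, and the result of \cite{XZ} is complementary to ours. We also do not claim that the range \eqref{adm} is the largest possible.
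\end{rem}

\subsection{Strategy of the proofs}
The proof of Theorem \ref{T1} follows the scheme of \cite{Xu}: kernel bounds, maximal $L^1$ regularity, and then the Lagrangian fixed point of \cite{DM,D14}. We obtain the kernel bounds in all dimensions by combining weighted $L^2$ estimates in the manner of Davies \cite{Dav} with an iterated resolvent identity. The main point is to measure the \emph{momentum} in a space of order between $-2$ and $0$, and the \emph{velocity} in the space two orders higher. The density then multiplies only $L^q$ functions, and it is absent from the Lagrangian nonlinearity. Neither a multiplier condition nor the restriction $p<2d$ appears. Time regularity comes from the parameter trick of Angenent \cite{An}.

For the upper decay bound we split the data into dyadic blocks and solve a linear equation for each, as in \cite{Zh,WWX}. The form of the characterizations is due to \cite{Br,BSXZ}. Necessity and the lower bounds follow from one fact: $\dD_km(t)$ hardly changes while $t\ll4^{-k}$.

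For inward radial flows, the compression rate $z=|u|/|x|$ solves a reaction--diffusion equation with source $z^2$. We apply an integral argument of Kaplan's type \cite{Ka} to the bounded function $z/(A+z)$. Its boundedness makes the viscous term harmless, also for $d=2$. Theorem \ref{T7}(i) rests on a radial version of the Kazhikhov--Shelukhin formula for the density \cite{KS}. For $p_1=\infty$ the growth is caused by a transfer from high to low frequencies, as in \cite{BP}.

\subsection{Structure of the paper}
Sections 2, 3 and 4 treat well-posedness, stability and decay. Section 5 contains the proofs of Theorems \ref{T6} and \ref{T7}. Appendix A collects the Besov estimates that we use.

\section{Global well-posedness of the pressureless Navier--Stokes system}

\subsection{The Lam\'e system with a bounded density}

\begin{lem}\label{L21}
Let $1<q<\infty$, $z\ne0$ and $|\arg z|\le\frac{3\pi}4$. Then $z\rho_0-\cL:W^{2,q}\to L^q$ is invertible. Its inverse $R(z)$ does not depend on $q$, and $\|R(z)\|_{L^q\to L^q}\lesssim|z|^{-1}$.
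\end{lem}

\begin{proof}
Dilations preserve \eqref{rho}, so we may assume $|z|=1$. Let
\[
\mathfrak a(w,\phi)=\int z\rho_0w\cdot\bar\phi+\bT\nabla w:\nabla\bar\phi .
\]
By Plancherel's theorem, $\int\bT\nabla w:\nabla\bar w\ge\min\{\mu,\lambda\}\|\nabla w\|_2^2$. Also $|za+b|\gtrsim a+b$ for $a,b\ge0$. Hence $|\mathfrak a(w,w)|\gtrsim\|w\|_{H^1}^2$, and the Lax--Milgram lemma defines $R=R(z):L^2\to H^1$.

Let $\omega\ge1$ be bounded with $|\nabla\omega|\le\eps\omega$, where $\eps\le1$. For $w=Rf$,
\[
|\mathfrak a(\omega w,\omega w)-\mathfrak a(w,\omega^2w)|\lesssim\eps\|\omega w\|_{H^1}^2,\qquad
|\mathfrak a(w,\omega^2w)|\le\|\omega f\|_2\|\omega w\|_2 .
\]
Fixing $\eps$ small gives $\|\omega Rf\|_2\lesssim\|\omega f\|_2$. By truncation, this holds uniformly in $y\in\R^d$ for the weights $\omega_y(x)=\big(1+\frac{\eps|x-y|}{d+1}\big)^{d+1}$.

The operator $G=(1-\cL)^{-1}$ has a smooth symbol of order $-2$. Its kernel $g$ decays rapidly at infinity and is $O(|x|^{3/2-d})$ at the origin, so $\omega_0g\in L^1\cap L^{d/(d-1)}$. Since $\omega_y(x)\le\omega_0(x-x')\omega_y(x')$, Young's inequality gives
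\[
\|\omega_yGf\|_b\lesssim\|\omega_yf\|_a\qquad\text{if }0\le\tfrac1a-\tfrac1b\le\tfrac1d .
\]
Let $V=1-z\rho_0$. On $L^2$ we have $R=G+GVR=G+RVG$, and therefore
\[
R=\sum_{j=0}^{2d-1}(GV)^jG+K,\qquad K:=(GV)^dR\,(VG)^d .
\]
With the weight $\omega_y$, the factor $(VG)^d$ maps $L^1$ to $L^2$, and $(GV)^d$ maps $L^2$ to $L^\infty$. Thus $\|\omega_yKf\|_\infty\lesssim\|\omega_yf\|_1$ for bounded $f$ with compact support. Apply this to the restriction of $f$ to the unit cube centered at $y\in\mathbb Z^d$, and sum over $y$. We get $|Kf|\lesssim\omega_0^{-1}*|f|$.

As $\omega_0^{-1}\in L^1$, the operator $R$ extends boundedly to $L^q$, and both resolvent identities extend with it. Since $G:L^q\to W^{2,q}$ is an isomorphism, they say that $R$ is a right and a left inverse of $z\rho_0-\cL$.
\end{proof}

It follows that $\rho_0^{-1}\cL$, with domain $W^{2,q}$, generates a bounded analytic $C_0$-semigroup on $L^q$. Put
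\[
S(t):=e^{t\rho_0^{-1}\cL}\rho_0^{-1}=\frac1{2\pi i}\int_\Gamma e^{tz}R(z)\,dz,
\]
where $\Gamma$ is the usual sectorial contour. Then $\|S^{(n)}(t)\|_{L^q\to L^q}\le C_nt^{-n}$, and on $W^{2,q}$
\begin{equation}\label{ids}
\cL S=\rho_0S',\qquad S\cL=S'\rho_0,\qquad\cL S\cL=\rho_0S''\rho_0 .
\end{equation}

\begin{prop}\label{P22}
Let $1<q<\infty$, $0<\gamma<2$, $g\in\dot B^{-\gamma}_{q,1}$ and $f\in L^1(0,T;\dot B^{-\gamma}_{q,1})$. The problem
\[
\partial_t(\rho_0v)-\cL v=f,\qquad\rho_0v|_{t=0}=g
\]
has exactly one distributional solution in $E^\gamma_q(T)$, denoted by $v=Sg+S*f$. Moreover $\rho_0v\in C([0,T);\dot B^{-\gamma}_{q,1})$ and, uniformly in $T\le\infty$,
\begin{equation}\label{mr}
\|v\|_{E_q^\gamma(T)}+\|\rho_0v\|_{L^\infty_T(\dot B^{-\gamma}_{q,1})}\lesssim\|g\|_{\dot B^{-\gamma}_{q,1}}+\|f\|_{L^1_T(\dot B^{-\gamma}_{q,1})}.
\end{equation}
If $\bar S$ corresponds to another density $\bar\rho_0$ satisfying \eqref{rho}, then
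\begin{equation}\label{mrd}
\|(S-\bar S)g+(S-\bar S)*f\|_{E^\gamma_q(T)}\lesssim\|\rho_0-\bar\rho_0\|_\infty\Big(\|g\|_{\dot B^{-\gamma}_{q,1}}+\|f\|_{L^1_T(\dot B^{-\gamma}_{q,1})}\Big).
\end{equation}
\end{prop}

\begin{proof}
On $L^q$ functions with frequencies $|\xi|\approx2^k$, the operator $\cL^{-1}$ has norm $\lesssim4^{-k}$. Hence \eqref{ids} gives
\begin{equation}\label{block}
\|S(t)\dD_kg\|_q\lesssim\frac{\|\dD_kg\|_q}{1+4^kt},\qquad
\|\dD_jS(t)\dD_kg\|_q\lesssim\frac{\|\dD_kg\|_q}{(1+4^jt)(1+4^kt)}.
\end{equation}
Because $0<\gamma<2$, we have $\|(1+4^kt)^{-1}\|_{L^{2/\gamma}(\R_+)}\lesssim2^{-k\gamma}$ and
\[
\sum_j\int_0^\infty\frac{2^{j(2-\gamma)}\,dt}{(1+4^jt)(1+4^kt)}\lesssim\sum_j2^{j(2-\gamma)}\frac{1+|j-k|}{4^{\max\{j,k\}}}\lesssim2^{-k\gamma}.
\]
So $Sg:=\sum_kS(\cdot)\dD_kg$ converges in $E^\gamma_q(\infty)$, has norm $\lesssim\|g\|_{\dot B^{-\gamma}_{q,1}}$, and solves the problem with $f=0$. The source is handled by $S*f:=\int_0^T\mathbf 1_{\{t>\tau\}}S(t-\tau)f(\tau)\,d\tau$, a Bochner integral in $E^\gamma_q(T)$. The assertions on $\rho_0v$ follow from $\rho_0v(t)=g+\int_0^t(\cL v+f)$.

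For uniqueness, let $g=f=0$ and $w(t)=\int_0^t(t-\tau)v(\tau)\,d\tau$. Then $w\in C^1([0,T);L^q)$, $\cL w=\rho_0\partial_tw$ and $w(0)=0$. So $w\in C([0,T);W^{2,q})$ is an orbit of the semigroup, and $w=0$.

Finally, $R(z)-\bar R(z)=zR(z)(\bar\rho_0-\rho_0)\bar R(z)$. Hence $S^{(n)}-\bar S^{(n)}$ has norm at most $C_nt^{-n}\|\rho_0-\bar\rho_0\|_\infty$ on $L^q$. By \eqref{ids}, the bounds \eqref{block} hold for $S-\bar S$ with the extra factor $\|\rho_0-\bar\rho_0\|_\infty$. This proves \eqref{mrd}.
\end{proof}

\subsection{The Lagrangian formulation}
Set
\[
D_v(t):=\int_0^t\nabla v\,d\tau,\qquad J:=\det(I+D_v),\qquad\mathbb A(D)M:=\bT\big(M(I+D)^{-1}\big)\cof(I+D),
\]
and consider the problem
\begin{equation}\label{lag}
\partial_t(\rho_0v)=\dv\big(\mathbb A(D_v)\nabla v\big),\qquad\rho_0v|_{t=0}=m_0 .
\end{equation}

\begin{lem}\label{L23}
{\rm(i)} Let $(\rho,u)$ be a solution on $[0,T)$. Then $\rho\circ X=\rho_0/J$, and $v$ belongs to $E(T')$ for all $T'<T$ and solves \eqref{lag}. For each $t_0<T$, the pair $(\rho,u)(t_0+\cdot)$ is a solution with data $(\rho(t_0),m(t_0))$. Here $m(t_0)\in\dot B^{d/p-1}_{p,1}$ is the push-forward of $\rho_0v(t_0)$ by $X(t_0)$.

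{\rm(ii)} Conversely, let $v\in E(T)$ solve \eqref{lag}, with $\|\nabla v\|_{L^1_T(\bB)}$ small, and let $X=y+\int_0^tv$. Then $u=v\circ X^{-1}$ and $\rho=(\rho_0/J)\circ X^{-1}$ form a solution. Moreover $\|u(t)\|_p\approx\|v(t)\|_p$ and $\|\nabla u(t)\|_\bB\approx\|\nabla v(t)\|_\bB$.
\end{lem}

\begin{proof}
In both cases $X(t)$ is a bi-Lipschitz $C^1$ diffeomorphism, locally uniformly in $t$, and
\[
\partial_t\nabla X=\nabla v=(\nabla u\circ X)\nabla X .
\]
In case (i), Lemma \ref{LA2} gives $\nabla u\circ X\in L^1_{T'}(\bB)$. Solving this linear equation in the algebra $\R\oplus\bB$ gives $\nabla X-I\in C([0,T'];\bB)$, and then $v\in E(T')$. In case (ii), $(\nabla X)^{-1}$ is given by a Neumann series in $\R\oplus\bB$, and Lemma \ref{LA2} gives the equivalence of norms.

The distribution $m_0$ has order at most one. By mollification, the weak formulations of \eqref{PNS} and \eqref{lag} therefore extend to compactly supported $\phi$ such that $\phi$ and $\nabla\phi$ are continuous and $\partial_t\phi\in L^2(L^\infty)$. This class is preserved by composition with $X$ and $X^{-1}$. For $\psi=\phi\circ X$ we have $\partial_t\psi=\dot\phi\circ X$, $\psi(0)=\phi(0)$, and
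\[
\int\bT\nabla u:\nabla\phi\,dx=\int\mathbb A(D_v)\nabla v:\nabla\psi\,dy .
\]
Thus the mass equation is equivalent to $J\,\rho\circ X=\rho_0$, and the momentum equation is then equivalent to \eqref{lag}.

Since $\mathbb A(D_v)\nabla v=\bT(\nabla u\circ X)\cof\nabla X\in L^1_{T'}(\bB)$, we have $\rho_0v\in C([0,T);\dot B^{d/p-1}_{p,1})$. Testing \eqref{lag} on $[t_0,T)$ and changing variables back gives the statement about $t_0$. The regularity of $m(t_0)$ comes from Lemma \ref{LA2}.
\end{proof}

\subsection{Construction of the solution}
For complex $\zeta$ near $1$, let
\[
\mathbb P_\zeta(D):=\zeta\mathbb A(\zeta D)-\bT,\qquad N_\zeta(v):=\dv\big(\mathbb P_\zeta(D_v)\nabla v\big).
\]
By Proposition \ref{P22}, problem \eqref{lag} is the case $\zeta=1$ of
\begin{equation}\label{fix}
v=Sm_0+S*N_\zeta(v).
\end{equation}
If $v$ solves \eqref{lag} and $\zeta>0$, then $t\mapsto v(\zeta t)$ solves \eqref{fix}. We put $\Theta(T):=\|\nabla Sm_0\|_{L^1_T(\bB)}$.

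\begin{prop}\label{P24}
There are $\eta,\kappa\in(0,\frac12)$ with the following property. If $\Theta(T)\le\eta$ and $|\zeta-1|<\kappa$, then \eqref{fix} has exactly one solution $v_\zeta\in E(T)$ with $\|\nabla v_\zeta\|_{L^1_T(\bB)}\le4\eta$. It is holomorphic in $\zeta$, and $\|v_\zeta-Sm_0\|_{E(T)}\le\Theta(T)$.

The function $v=v_1$ belongs to $C^\infty((0,T/2);L^p)$, and for $0<t\le T/2$,
\begin{equation}\label{pt}
t\|\nabla v(t)\|_\bB+t^{1+\gamma_c/2}\|\partial_tv(t)\|_p\lesssim\Theta(T),\qquad
t^{\gamma_c/2}\|v(t)\|_p\lesssim\|m_0\|_{\dot B^{d/p-1}_{p,1}} .
\end{equation}
\end{prop}

\begin{proof}
The map $\mathbb A$ is analytic near $0$, and $\mathbb A(0)=\bT$. So for small $D\in\bB$, the map $D\mapsto\mathbb P_\zeta(D)\in\mathbb C\oplus\bB$ is analytic and Lipschitz, with
\begin{equation}\label{Pz}
\|\mathbb P_\zeta(D)\|_{\mathbb C\oplus\bB}\lesssim|\zeta-1|+\|D\|_\bB .
\end{equation}
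Let $\nabla v$ and $\nabla w$ have norm at most $4\eta$ in $L^1_T(\bB)$. Since $\|D_v\|_{L^\infty_T(\bB)}\le\|\nabla v\|_{L^1_T(\bB)}$, estimate \eqref{mr} gives, for small $\kappa$ and $\eta$,
\begin{equation}\label{con}
\|S*(N_\zeta(v)-N_\zeta(w))\|_{E(T)}\le C(|\zeta-1|+\eta)\|\nabla(v-w)\|_{L^1_T(\bB)}\le\tfrac12\|\nabla(v-w)\|_{L^1_T(\bB)}.
\end{equation}
As $N_\zeta(0)=0$, the contraction principle yields $v_\zeta$, with $\|\nabla v_\zeta\|_{L^1_T(\bB)}\le2\Theta(T)$ and $\|v_\zeta-Sm_0\|_{E(T)}\le\Theta(T)$. The Picard iterates are holomorphic in $\zeta$ and converge uniformly, so $v_\zeta$ is holomorphic.

For real $\zeta$, uniqueness on $(0,T/2)$ gives $v_\zeta(t)=v(\zeta t)$. Hence $\partial_\zeta^nv_\zeta|_{\zeta=1}=t^n\partial_t^nv$ in the sense of distributions. Cauchy's estimate for $v_\zeta-Sm_0$ gives
\[
\|t^n\partial_t^nv\|_{E(T/2)}\le C_n\Theta(T),\qquad n\ge1 .
\]
This implies smoothness in time. The bounds \eqref{pt} follow from the elementary inequality
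\begin{equation}\label{sob}
\|h(t)\|_Y\lesssim t^{-1/\varrho}\big(\|h\|_{L^\varrho(t/2,t;Y)}+\|\tau h'\|_{L^\varrho(t/2,t;Y)}\big),\qquad1\le\varrho<\infty,
\end{equation}
which holds in any Banach space $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{mr}, $\Theta(\infty)\lesssim\|m_0\|_{\dot B^{d/p-1}_{p,1}}$, and $\Theta(T)\to0$ as $T\to0$. Proposition \ref{P24} and Lemma \ref{L23}(ii) give a local solution. Under \eqref{small} we may take $T=\infty$. Then $\frac12\le J\le2$, which bounds the density. Estimate \eqref{main} follows from \eqref{mr}, \eqref{pt} and Lemma \ref{LA2}.

Now let $(\rho,u)$ be any solution. Call an interval $[t_0,t_0+T)$ \emph{$\eps$-short} if
\[
\int_{t_0}^{t_0+T}\|\nabla u\|_\bB\,dt\le\eps;
\]
here $T=\infty$ is allowed. Restart the Lagrangian coordinates at $t_0$. For $\eps\le1$, the proof of Lemma \ref{L23} gives $\|\nabla v\|_{L^1_T(\bB)}\lesssim\eps$. Since $v$ solves \eqref{fix} with $\zeta=1$, estimate \eqref{con} gives $\Theta(T)\lesssim\eps$ when $\eps$ is small. We conclude:
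\begin{itemize}
\item[$(*)$] If $\eps$ is small in terms of the bounds on $\rho(t_0)$, then on an $\eps$-short interval the solution is the one that Proposition \ref{P24} produces from $(\rho(t_0),m(t_0))$, and $\Theta(T)\lesssim\eps$.
\end{itemize}
Two solutions which agree up to a time $t_0\ge0$ have the same data at $t_0$, and by $(*)$ they agree slightly beyond $t_0$. This proves uniqueness, and hence the existence of a maximal solution.

Every $t\in(0,T^*)$ is interior to the first half of a short interval, so $v\in C^\infty((0,T^*);L^p)$. Since $\cL u=\rho\dot u=(J^{-1}\rho_0\partial_tv)\circ X^{-1}$, elliptic regularity gives $u\in C((0,T^*);W^{2,p})$. Then $\partial_tu=\dot u-u\cdot\nabla u$ is continuous with values in $L^p$.
\end{proof}

We record three consequences of the construction.

\begin{lem}\label{L25}
{\rm(i)} If $\|\rho\|_\infty+\|1/\rho\|_\infty+\|u\|_p$ is bounded on $(0,T^*)$, then $T^*=\infty$.

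{\rm(ii)} If $m_0=\rho_0u_0$ with $u_0\in C_c^\infty$, then $u\in C([0,T^*);L^p\cap C_0)$, $u(0)=u_0$, and $\|\nabla u\|_\infty$ is locally bounded on $[0,T^*)$.

{\rm(iii)} For the data $(\rho_0,\eps m_0)$ we have $v=\eps Sm_0+O(\eps^2)$ in $E$ as $\eps\to0$.
\end{lem}

\begin{proof}
We use $\|\nabla w\|_\bB\lesssim\|w\|_p^{\gamma_c/2}\|\cL w\|_p^{1-\gamma_c/2}$. It gives $\Theta(T)\lesssim T^{\gamma_c/2}\|m_0\|_p$. In case (i) the solution can therefore be continued from any $t_0<T^*$ for a fixed length of time.

In case (ii), $S(t)m_0=e^{t\rho_0^{-1}\cL}u_0$ is bounded in $W^{2,p}$, so $\Theta(T)=O(T)$. Taking $T=2t$ in \eqref{pt} gives $\|\nabla v(t)\|_\bB=O(1)$ and $\|\partial_tv(t)\|_p=O(t^{-\gamma_c/2})$ as $t\to0$. Hence $v(t)$ converges in $L^p$, and by interpolation uniformly. The limit is $u_0$, because $\rho_0v(t)\to m_0$.

Part (iii) follows from \eqref{fix}, \eqref{Pz} and \eqref{mr}.
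\end{proof}

\section{Uniform stability of the pressureless Navier--Stokes system}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\delta=\|\rho_0-\bar\rho_0\|_\infty+\|m_0-\bar m_0\|_{\dot B^{d/p-1}_{p,1}}$. The map $N_1$ does not involve the density, so
\[
v-\bar v=S(m_0-\bar m_0)+(S-\bar S)\bar m_0+(S-\bar S)*N_1(\bar v)+S*\big(N_1(v)-N_1(\bar v)\big).
\]
By \eqref{mr}, \eqref{mrd} and \eqref{con}, $\|v-\bar v\|_E\le C\delta+\frac12\|v-\bar v\|_E$. This bounds $v-\bar v$. It also bounds $\nabla X-\nabla\bar X=D_{v-\bar v}$ and $\rho\circ X-\bar\rho\circ\bar X=\rho_0/J-\bar\rho_0/\bar J$. Finally, by \eqref{main},
\[
\|(u-\bar u)(t)\|_\infty\le\|v-\bar v\|_\infty+\|\nabla\bar u\|_\infty\|X-\bar X\|_\infty
\le\|(v-\bar v)(t)\|_\infty+\frac Ct\int_0^t\|v-\bar v\|_\infty\,d\tau .
\]
Hardy's inequality in $L^2(\R_+)$ and the embedding $E\hookrightarrow L^2(L^\infty)$ finish the proof.
\end{proof}

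\begin{rem}\label{R3}
Let $\rho_0=1+c|x|^{1/2}\chi(x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$ and $c>0$ is small. Then $\rho_0-1$ is small in $\dot B^{d/2}_{2,1}$. Compare the stationary solution $(\rho_0,0)$ with the solution whose initial velocity is $\eps\phi$, where $\phi\in C_c^\infty$ and $\phi(0)\neq0$.

As $t\to0$, $S(t)\rho_0\phi\to\phi$ in $W^{2,p}$. So for a small fixed $t>0$, Lemma \ref{L25}(iii) gives $|X(t,0)|\approx\eps$. At the point $X(t,0)$ we have $\rho(t)=1/J=1+O(\eps)$, while $\rho_0-1\approx\eps^{1/2}$. Hence, as $\eps\to0$,
\[
\|\rho(t)-\rho_0\|_{\dot B^{d/2}_{2,1}}\gtrsim\|\rho(t)-\rho_0\|_\infty\gtrsim\eps^{1/2},
\]
although the data differ by $O(\eps)$.
\end{rem}

\section{Optimal time decay rates of the pressureless Navier--Stokes system}

In Sections 4.1 and 4.2, $(\rho,u)$ is a global solution with $u\in E$, the pair $(q,\gamma)$ is admissible, and constants may depend on the solution. Since $\nabla u\in L^1(L^\infty)$, the density stays between two positive constants. Moreover
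\begin{equation}\label{crit}
\|u(t)\|_Q\lesssim t^{-\frac12(1-\frac dQ)},\qquad t>0,\quad p\le Q\le\infty .
\end{equation}
Indeed, $t^{\gamma_c/2}\|u\|_p+t\|\nabla u\|_\infty$ is bounded near $0$ and near $\infty$ by $(*)$ and \eqref{pt}, and in between by continuity. Interpolation then gives \eqref{crit}.

\subsection{The upper bound}
Fix $\theta>0$ such that $(q,\gamma\pm\theta)$ are admissible.

\begin{lem}\label{L41}
There is $\eps>0$ such that, if $[t_0,t_0+T)$ is $\eps$-short and $m(t_0)\in\dot B^{-\gamma}_{q,\infty}$, then for $0<t\le T/2$,
\begin{align*}
\|u(t_0+t)\|_q+t\|\nabla^2u(t_0+t)\|_q
&\lesssim t^{-\frac\gamma2}\sum_k\min\Big\{4^kt,\frac1{4^kt}\Big\}^{\frac\theta2}2^{-k\gamma}\|\dD_km(t_0)\|_q\\
&\lesssim t^{-\frac\gamma2}\|m(t_0)\|_{\dot B^{-\gamma}_{q,\infty}} .
\end{align*}
The constants do not depend on $t_0$ or $T$.
\end{lem}

\begin{proof}
Restart at $t_0$, and let $v_\zeta$ be given by $(*)$. Consider the linear operator
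\[
\mathcal K_\zeta w:=S*\dv\big(\mathbb P_\zeta(D_{v_\zeta})\nabla w\big).
\]
Let $\eps$ and $|\zeta-1|$ be small. By \eqref{mr}, \eqref{Pz} and Lemma \ref{LA1}, $\mathcal K_\zeta$ has norm at most $\frac12$ on each of the spaces $E(T)$ and $E_q^{\gamma\pm\theta}(T)$, and it is holomorphic in $\zeta$. Hence
\[
w_{k,\zeta}:=\sum_{n\ge0}\mathcal K_\zeta^n\,S\dD_km(t_0)
\]
is holomorphic with values in all three spaces. Put $w_k=w_{k,1}$. Since $(1-\mathcal K_1)v=Sm(t_0)$, we have $v=\sum_kw_k$ in $E(T)$.

For real $\zeta$, uniqueness for the linear equation gives $w_{k,\zeta}(t)=w_k(\zeta t)$ on $(0,T/2)$. Cauchy's estimate yields
\[
\|t^n\partial_t^nw_k\|_{E_q^{\gamma\pm\theta}(T/2)}\lesssim2^{-k(\gamma\pm\theta)}\|\dD_km(t_0)\|_q,\qquad n=0,1,2 .
\]
By \eqref{sob},
\[
\|w_k(t)\|_q+t\|\partial_tw_k(t)\|_q\lesssim(4^kt)^{-(\gamma\pm\theta)/2}\|\dD_km(t_0)\|_q .
\]
Choose the better sign for each $k$ and sum. To conclude, use $\|\nabla^2u\|_q\lesssim\|\cL u\|_q\lesssim\|\partial_tv\|_q$.
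\end{proof}

\begin{lem}\label{L42}
Let $\mathcal N(t):=\sup_{0<\tau\le t}\tau^{\gamma/2}\|u(\tau)\|_q$. Let $Q=\max\{p,q'\}$ and $\beta=\frac12(1+\frac dQ-\gamma)>0$. Then
\begin{align}
2^{-k\gamma}\|\dD_k(m(t)-m_0)\|_q&\lesssim(4^kt)^\beta\mathcal N(t)&&\text{if }4^kt\le1,\label{low}\\
2^{-k\gamma}\|\dD_km(t)\|_q&\lesssim\mathcal N(t)&&\text{if }4^kt\ge1.\label{high}
\end{align}
In particular, $\|m(t)\|_{\dot B^{-\gamma}_{q,\infty}}\lesssim\|m_0\|_{\dot B^{-\gamma}_{q,\infty}}+\mathcal N(t)$.
\end{lem}

\begin{proof}
The momentum equation reads
\begin{equation}\label{mom}
m(t)-m_0=\int_0^t\big(\cL u-\dv(m\otimes u)\big)\,d\tau .
\end{equation}
Since $\frac1q+\frac1Q\le1$, Bernstein's inequality and \eqref{crit} give
\begin{align*}
\|\dD_k(m(t)-m_0)\|_q&\lesssim\int_0^t\big(4^k+2^{k(1+d/Q)}\|u\|_Q\big)\|u\|_q\,d\tau\\
&\lesssim2^{k\gamma}\big((4^kt)^{1-\gamma/2}+(4^kt)^\beta\big)\mathcal N(t).
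\end{align*}
As $\beta<1-\gamma/2$, this proves \eqref{low}. The bound \eqref{high} follows from $\|m\|_q\lesssim\|u\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\mathcal N$ is bounded, then \eqref{low} and \eqref{high} with $t=4^{-k}$ give $m_0\in\dot B^{-\gamma}_{q,\infty}$.

Conversely, let $m_0\in\dot B^{-\gamma}_{q,\infty}$. Choose $h>0$ and an integer $j_*\ge1$ such that $[j_*h,\infty)$ and all intervals of length $4h$ are $\eps$-short. Lemma \ref{L41} with $t_0=0$ gives $\mathcal N(2h)<\infty$. Suppose that $\mathcal N((j+1)h)<\infty$ for some $j\ge1$. Then $m(jh)\in\dot B^{-\gamma}_{q,\infty}$ by Lemma \ref{L42}, and Lemma \ref{L41} with $t_0=jh$ gives $\mathcal N((j+2)h)<\infty$. At $j=j_*$ we may take $T=\infty$.

This proves \eqref{iff}. It also proves \eqref{up} for $\ell=q$, the case $n=1$ following by interpolation. By Lemma \ref{L42} and Bernstein's inequality,
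\begin{equation}\label{mb}
\sup_{t\ge0}\|m(t)\|_{\dot B^{-\gamma_\ell}_{\ell,\infty}}<\infty\qquad\text{for all }\ell\ge q .
\end{equation}

Let $\ell>q$. If $\gamma_\ell\le1$, then $(\ell,\gamma_\ell)$ is admissible, and the case just proved applies. Let $\gamma_\ell>1$. By induction we may assume \eqref{up} for some $\ell_1\in[q,\ell)$ with $\frac d{\ell_1}-\frac d\ell\le1$. For large $t$,
\[
\|\dD_km(t)\|_\ell\lesssim\min\big\{2^{k\gamma_\ell},\ 2^{k(d/\ell_1-d/\ell)}t^{-\gamma_{\ell_1}/2}\big\}.
\]
Use the first bound when $4^kt\le1$ and the second otherwise. This gives $\|m(t)\|_{\dot B^{-1}_{\ell,\infty}}\lesssim t^{(1-\gamma_\ell)/2}$. Now apply Lemma \ref{L41} on $[t,\infty)$ with the admissible pair $(\ell,1)$. We obtain \eqref{up} at time $2t$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $2^{-k_j\gamma_\ell}\|\dD_{k_j}m_0\|_\ell\ge c_0>0$, where $k_j\to-\infty$ has gaps at most $M_0$. Given $\delta\in(0,1)$ and a large $t$, choose $k=k_j$ with $4^{-M_0}\delta\le4^kt\le\delta$. By \eqref{low} and Bernstein's inequality,
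\[
\|u(t)\|_\ell\gtrsim\|\dD_km(t)\|_\ell\ge2^{k\gamma_\ell}(c_0-C\delta^\beta).
\]
Fixing $\delta$ small gives the lower bound for $n=0$.

Let $\varphi_R=R^{-d}\varphi(\cdot/R)$, where $0\le\varphi\in C_c^\infty$ and $\int\varphi=1$. Then $\varphi_R*\rho\ge\inf\rho$, and
\[
(\varphi_R*\rho)(x)\,u(x)=(\varphi_R*m)(x)+\int\varphi_R(y)\rho(x-y)\big(u(x)-u(x-y)\big)\,dy .
\]
With \eqref{mb}, this gives $\|u(t)\|_\ell\lesssim R^{-\gamma_\ell}+R\|\nabla u(t)\|_\ell$. Taking for $R$ a large multiple of $\sqrt t$ yields the case $n=1$. The case $n=2$ follows from $\|\nabla u\|_\ell^2\lesssim\|u\|_\ell\|\nabla^2u\|_\ell$ and \eqref{up}.

Conversely, suppose $\|u(t)\|_q\gtrsim t^{-\gamma/2}$ for large $t$. Fix $t_0$ such that $[t_0,\infty)$ is $\eps$-short, and put $b_k=2^{-k\gamma}\|\dD_km(t_0)\|_q$. Lemma \ref{L41} with $t=4^j$ gives $\sum_k2^{-\theta|k+j|}b_k\gtrsim1$ for all large $j$. The sequence $(b_k)$ is bounded. Hence there are $M,c>0$ such that, for each large $j$, some $k$ with $|k+j|\le M$ has $b_k\ge c$. By \eqref{low}, $b_k-2^{-k\gamma}\|\dD_km_0\|_q\to0$ as $k\to-\infty$. So $m_0\in\dot{\mathcal B}^{-\gamma}_{q,\infty}$.
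\end{proof}

\subsection{The $L^2$ framework}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $a=\rho-1$, and let $\delta$ be the critical norm of the data. From \cite[Theorems 1.1, 1.3 and Lemma 4.1]{LNZ} we take the following bounds, which use neither of the two additional hypotheses:
\begin{gather}
\|a\|_{\widetilde L^\infty(\dot B^{d/2}_{2,1})}+\|u\|_{\widetilde L^\infty(\dot B^{d/2-1}_{2,1})}+\|u\|_{L^1(\dot B^{d/2+1}_{2,1})}\lesssim\delta,\label{lnz1}\\
\sup_{t\ge0}\|u(t)\|_{\dot B^{\sigma_0}_{2,\infty}}<\infty,\qquad\|u(t)\|_{\dot B^{d/2-1}_{2,1}}\lesssim t^{-\frac12(\frac d2-1-\sigma_0)}\quad(t\ge1).\label{lnz2}
\end{gather}

\emph{Upper bound.} Let $\mathcal Pw=-u\cdot\nabla w-\frac a{1+a}\cL w$, so that $(\partial_t-\cL)u=\mathcal Pu$. Fix $t\ge2$ and let $I=(t/2,t)$. By \eqref{lnz1} and Lemma \ref{LA3}, $\mathcal P$ has norm $O(\delta)$ from $\widetilde L^\varrho(I;\dot B^{d/2+1}_{2,1})$ to $\widetilde L^\varrho(I;\dot B^{d/2-1}_{2,1})$, for $\varrho=1$ and $\varrho=\infty$. Maximal regularity with $\varrho=1$ gives
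\[
\|u\|_{\widetilde L^\infty(I;\dot B^{d/2-1}_{2,1})}\lesssim\|u(t/2)\|_{\dot B^{d/2-1}_{2,1}}.
\]
The function $w(\tau)=(\tau-t/2)u(\tau)$ solves $(\partial_\tau-\cL)w=\mathcal Pw+u$ with $w(t/2)=0$. The Neumann series for this linear equation converges for both values of $\varrho$, and its sum is $w$ by uniqueness for $\varrho=1$. The case $\varrho=\infty$ therefore gives
\[
t\|u(t)\|_{\dot B^{d/2+1}_{2,1}}\lesssim\|u(t/2)\|_{\dot B^{d/2-1}_{2,1}} .
\]
With \eqref{lnz2}, this is the upper bound for $\sigma=\frac d2+1$. Interpolation with $\dot B^{\sigma_0}_{2,\infty}$ gives the other values of $\sigma$.

\emph{Lower bound.} By Lemma \ref{LA3}, $m=(1+a)u$ is bounded in $\dot B^{\sigma_0}_{2,\infty}$. Also $u\in L^2(\R_+;\dot B^{d/2}_{2,1})$. So \eqref{mom} and Lemma \ref{LA3} give
\[
2^{k\sigma_0}\|\dD_k(m(t)-m_0)\|_2\lesssim4^kt+2^k\sqrt t .
\]
Choosing $k$ as in the proof of Theorem \ref{T4}, we get $\|m(t)\|_{\dot B^\sigma_{2,1}}\gtrsim t^{-(\sigma-\sigma_0)/2}$ for large $t$. For $\sigma\le\frac d2$ we conclude by $\|m\|_{\dot B^\sigma_{2,1}}\lesssim\|u\|_{\dot B^\sigma_{2,1}}$. For $\sigma>\frac d2$, interpolate $\dot B^{d/2}_{2,1}$ between $\dot B^{\sigma_0}_{2,\infty}$ and $\dot B^\sigma_{2,1}$.
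\end{proof}

\section{Blow-up and optimality of the framework}

\subsection{Radial solutions}
Let $\rho_0$ be radial, and let $m_0=\rho_0u_0$ with $u_0=U_0(r)x/r\in C_c^\infty$, where $r=|x|$. By uniqueness and orthogonal invariance, $\rho$ is radial and $u=U(t,r)x/r$. Such a field is curl-free, so
\begin{equation}\label{rad}
\rho\dot u=\lambda\Delta u=\lambda\nabla\dv u .
\end{equation}
We use the regularity given by Theorem \ref{T1} and Lemma \ref{L25}(ii), and the formula $\frac d{dt}\int\rho h=\int\rho\dot h$, which follows from $\rho\,dx=\rho_0\,dy$.

Let $\Phi\ge0$ be smooth, convex and zero near the origin. Since $u\in C([0,T^*);C_0)$, the function $\Phi(u)$ has compact support, locally uniformly in time. For smooth $\chi=\chi(x)\ge0$, equation \eqref{rad} gives
\begin{equation}\label{ent}
\frac d{dt}\int\rho\Phi(u)\chi+\lambda\int\chi\sum_j\nabla^2\Phi(u)\partial_ju\cdot\partial_ju=\int\Phi(u)\big(\rho u\cdot\nabla\chi+\lambda\Delta\chi\big).
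\end{equation}

\begin{lem}\label{L51}
For $t<T^*$,
\[
\|u(t)\|_\infty\le\|u_0\|_\infty,\qquad\|\rho u(t)\|_1\le\|\rho_0u_0\|_1,\qquad2\lambda\int_0^t\|\nabla u\|_2^2\,d\tau\le\int\rho_0|u_0|^2 .
\]
If $u_0$ is inward, then so is $u(t)$.
\end{lem}

\begin{proof}
We may assume $u_0\ne0$. Take $\chi=1$ in \eqref{ent}. For the first bound, choose $\Phi$ vanishing exactly on the closed ball of radius $\|u_0\|_\infty$. For the second, let $\Phi(u)$ increase to $|u|$. For the third, let $\Phi(u)$ increase to $|u|^2$, with Hessians converging away from $0$. Then use Fatou's lemma and the fact that $\nabla u=0$ a.e.\ on $\{u=0\}$.

For the last claim take $\Phi(u)=\varphi(u_1)$, with $\varphi$ vanishing exactly on $(-\infty,\eps]$. As $u_1=0$ on $\{x_1=0\}$, the same computation applies on the half-space $\{x_1>0\}$. It gives $u_1\le\eps$ there, for every $\eps>0$.
\end{proof}

\begin{lem}\label{L52}
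If $\rho\le M$ on $[0,T^*)$, then $T^*=\infty$. If moreover $\rho_0\equiv1$, then
\begin{equation}\label{key}
\lambda\log M\ge-\int_0^\infty U_0\,dr+(d-1)\int_0^\infty\!\!\int_0^\infty\rho U^2\,\frac{dr}r\,dt .
\end{equation}
\end{lem}

\begin{proof}
For $b>0$, let $\xi(t,b)$ and $J(t,b)$ be the values of $|X|$ and $J$ at $|y|=b$. Under the substitution $r=\xi(t,b)$ we have $\rho\,dr=\xi^{1-d}\rho_0b^{d-1}db$ and $\partial_t\xi=U$. By \eqref{rad}, for $0<b<b'$,
\[
\frac d{dt}\int_{\xi(t,b)}^{\xi(t,b')}\rho U\,dr=\lambda\big[\dv u\big]_{\xi(t,b)}^{\xi(t,b')}-(d-1)\int_{\xi(t,b)}^{\xi(t,b')}\rho U^2\frac{dr}r .
\]
Recall that $\partial_t\log J=(\dv u)\circ X$ and $J(t)-1\in C_0$. Integrate in time and let $b'\to\infty$. With $\Psi(t,b):=\int_{\xi(t,b)}^\infty\rho U\,dr$, we get
\begin{equation}\label{KSf}
-\lambda\log J(t,b)=\Psi(t,b)-\Psi(0,b)+(d-1)\int_0^t\!\int_{\xi(\tau,b)}^\infty\rho U^2\frac{dr}r\,d\tau .
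\end{equation}
By Lemma \ref{L51}, for every $R>0$,
\begin{equation}\label{Psi}
|\Psi(t,b)|\le M\int_0^R|U(t,r)|\,dr+CR^{1-d}\|\rho_0u_0\|_1 .
\end{equation}
So $\Psi$ is bounded. By \eqref{KSf}, $J$ is bounded above, and thus $\rho$ is bounded below. Then $u$ is bounded in $L^1\cap L^\infty$, and Lemma \ref{L25}(i) gives $T^*=\infty$.

By Lemma \ref{L51} there are $t_n\to\infty$ with $\|\nabla u(t_n)\|_2\to0$. Since $|U|/r\le|\nabla u|$ and $U$ is bounded, $\int_0^R|U(t_n,r)|\,dr\to0$ for each $R$. So $\Psi(t_n,b)\to0$ by \eqref{Psi}. If $\rho_0\equiv1$, then $1/J\le M$. Let $t=t_n\to\infty$ and then $b\to0$ in \eqref{KSf} to obtain \eqref{key}.
\end{proof}

\subsection{Blow-up for large data}

\begin{proof}[Proof of Theorem \ref{T6}]
In this proof all constants are independent of $A$. Let $w_0$ be supported in the ball $B_R$. Choose smooth radial functions $\chi,\psi$ with values in $[0,1]$ as follows. The function $\chi$ is nondecreasing, vanishes on $B_R$ and equals $1$ outside $B_{2R}$. The function $\psi$ is nonincreasing, equals $1$ on $B_{2R}$ and vanishes outside $B_{3R}$. By Lemma \ref{L51},
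\[
|u|\le CA,\qquad u\cdot\nabla\chi\le0,\qquad u\cdot\nabla\psi\ge0 .
\]

\emph{Step 1: the mass near the origin.} Letting $\Phi(u)$ increase to $|u|$ in \eqref{ent} gives $\int\rho|u|\chi\le CAt$. Hence $\mathcal M(t):=\int\rho\psi$ satisfies $\mathcal M'=\int\rho u\cdot\nabla\psi\le CAt$. With $\mathcal M_0=\mathcal M(0)$,
\begin{equation}\label{mass}
\mathcal M(t)\le\mathcal M_0+CAt^2 .
\end{equation}

\emph{Step 2: a Riccati inequality.} Let $z=-U/r\ge0$. Then $\dot z=z^2-\dot U/r$, and \eqref{rad} becomes
\[
\rho(\dot z-z^2)=\lambda\Big(z_{rr}+\frac{d+1}rz_r\Big),\qquad r>0 .
\]
The function $f=z/(A+z)\in[0,1)$ is increasing and concave in $z$, and $z^2\,df/dz=Af^2$. Hence
\begin{equation}\label{feq}
\rho\dot f\ge A\rho f^2+\lambda\Big(f_{rr}+\frac{d+1}rf_r\Big).
\end{equation}
For small $\eps>0$, integration by parts gives
\begin{multline*}
\int_\eps^\infty\Big(f_{rr}+\frac{d+1}rf_r\Big)\psi\,r^{d-1}dr
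=-\eps^{d-1}f_r(\eps)-2\eps^{d-2}f(\eps)\\
+\int_\eps^\infty f\big[(r^{d-1}\psi')'-2(r^{d-2}\psi)'\big]dr .
\end{multline*}
For $t>0$ we have $u(t)\in C^1$, so $rz_r=U/r-U_r\to0$ as $r\to0$. Since $d\ge2$, the first term on the right tends to $0$ with $\eps$. Since $0\le f\le1$, the other two are bounded independently of $\eps$, $t$ and $A$.

Let $Y(t):=\int\rho f\psi\,dx\le\mathcal M(t)$. This function is continuous on $[0,T^*)$. It is locally Lipschitz on $(0,T^*)$, because $z\le\|\nabla u\|_\infty$, $\dot u\in L^p$ and $1/r\in L^{p'}_{\rm loc}(\R^d)$. Integrate \eqref{feq} against $\psi$, and use $u\cdot\nabla\psi\ge0$ and the Cauchy--Schwarz inequality. We get
\begin{equation}\label{ric}
Y'\ge A\int\rho f^2\psi-C\ge\frac{AY^2}{\mathcal M}-C .
\end{equation}

\emph{Step 3: conclusion.} The number
\[
Y_0:=Y(0)=\int\rho_0\frac{|w_0|}{|x|+|w_0|}\,dx>0
\]
does not depend on $A$. Put $K=4\mathcal M_0/Y_0$, and suppose that $T^*>K/A$. For large $A$, \eqref{mass} gives $\mathcal M\le2\mathcal M_0$ on $[0,K/A]$. If also $AY_0^2>4C\mathcal M_0$, then \eqref{ric} shows that $Y$ increases and that $Y'\ge AY^2/(4\mathcal M_0)$ on this interval. Thus
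\[
\frac1{Y(K/A)}\le\frac1{Y_0}-\frac K{4\mathcal M_0}=0,
\]
which is impossible. So $T^*\le K/A$, and $\rho$ is unbounded by Lemma \ref{L52}.
\end{proof}

\subsection{The other critical Besov spaces}

\begin{proof}[Proof of Theorem \ref{T7}\,{\rm(i)}]
Let $\eps<1$ and $M=1/\eps$. It suffices to find a radial $u_0\in C_c^\infty$ of norm at most $\eps$ for which $\rho\le M$ fails at some time before $T^*$. A dyadic rescaling preserves the norm and makes that time less than $\eps$. In both cases below we assume $\rho\le M$ on $[0,T^*)$ and contradict \eqref{key}.

\emph{The case $q>1$.} Let $w\in C_c^\infty$ be nonzero, radial and inward, and let
\[
u_0=\delta\sum_{n=1}^N2^nw(2^nx).
\]
Since $w\in\dot B^{d-1}_{1,1}$, Young's inequality for sequences gives
\[
\|u_0\|_{\dot B^{d/p_1-1}_{p_1,q}}\lesssim\|u_0\|_{\dot B^{d-1}_{1,q}}\lesssim\delta N^{1/q}.
\]
So the norm is at most $\eps$ if $\delta=c\,\eps N^{-1/q}$ with $c$ small. On the other hand, $-\int_0^\infty U_0\,dr\approx\delta N\to\infty$ as $N\to\infty$. This contradicts \eqref{key}.

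\emph{The case $p_1=\infty$, $q=1$.} Let $\chi_N$ be supported in $[1,N+1]$ and equal to $1$ on $[2,N]$, with all derivatives bounded uniformly in $N$. Let
\[
u_0=\delta\,\nabla\Delta\big(\chi_N(r)\sin r\big).
\]
Then $\|\dD_ku_0\|_\infty\lesssim\delta\min\{1,2^{3k}\}$, so $\|u_0\|_{\dot B^{-1}_{\infty,1}}\lesssim\delta$ uniformly in $N$. Fix $\delta\le1/M$ such that this norm is at most $\eps$. We have $\int_0^\infty U_0\,dr=0$, and $U_0=-\delta\cos r+O(\delta/r)$ on $[2,N]$.

Let $\phi=\delta^{-1}r^{-d}u_0$. Then $|\phi|+|\nabla\phi|+|\nabla^2\phi|\lesssim r^{-d}\mathbf 1_{\{1\le r\le N+1\}}$, and $\int u_0\cdot\phi\gtrsim\delta\log N$ for large $N$. Since $|u|\lesssim\delta$ and $M\delta\le1$,
\[
\Big|\frac d{dt}\int\rho u\cdot\phi\Big|\le\int\big(\rho|u|^2|\nabla\phi|+\lambda|u||\Delta\phi|\big)\lesssim\delta\log N .
\]
So there is $t_1>0$, independent of $N$, such that for $t\le t_1$,
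\[
\delta^2(\log N)^2\lesssim\Big(\int\rho u\cdot\phi\Big)^2\lesssim M\log N\int\rho|u|^2r^{-d}\,dx .
\]
Now \eqref{key} gives $\log M\gtrsim t_1\delta^2M^{-1}\log N$, which is false for large $N$.
\end{proof}

\subsection{The lower bound on the density}

\begin{proof}[Proof of Theorem \ref{T7}\,{\rm(ii)}]
Suppose that the estimate holds with a uniform constant $C$. The symmetry $(\rho,u)\mapsto(h\rho,u/h)(t/h,x)$ preserves $m_0$ and $\|\nabla u\|_{L^1(L^\infty)}$. So the estimate holds, for small $m_0$, for every density between two positive constants. By Lemma \ref{L25}(iii), the same bound then holds for $Sm_0$. Since $R(1)=\int_0^\infty e^{-t}S(t)\,dt$, we get
\begin{equation}\label{unif}
\|\nabla(\rho_0-\cL)^{-1}m_0\|_\infty\le C\|m_0\|_{\dot B^{d/p-1}_{p,1}}
\end{equation}
for all $m_0\in C_c^\infty$ and all such $\rho_0$.

Take $m_0=-\cL\phi$, with $\phi\in C_c^\infty$ and $\phi(0)\ne\phi(e_1)$. Points have zero capacity for $d\ge2$. So there are $r_n\to0$ and $\phi_n\to\phi$ in $H^1$ such that $\phi_n=0$ on $\Omega_n=B(0,r_n)\cup B(e_1,r_n)$. Let
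\[
\rho_n=\frac1n+\frac{\mathbf 1_{\Omega_n}}{|\Omega_n|},\qquad w_n=(\rho_n-\cL)^{-1}m_0 .
\]
Then $w_n$ minimizes
\[
\int\rho_n|w|^2+\int\bT\nabla(w-\phi):\nabla(w-\phi)
\]
over $H^1$. Comparison with $\phi_n$ shows that the minimum tends to $0$. Hence $\nabla w_n\to\nabla\phi$ in $L^2$, and the mean of $|w_n|^2$ over each of the two balls tends to $0$.

By \eqref{unif} the $w_n$ are uniformly Lipschitz, so $w_n(0)\to0$ and $w_n(e_1)\to0$. A subsequence converges locally uniformly to $\phi+c$, for some constant vector $c$. This forces $\phi(0)=\phi(e_1)$, a contradiction.
\end{proof}

\appendix
\section{Analytic tools}
The following facts are standard. We include short proofs of the first two.

\begin{lem}\label{LA1}
If $(q,\gamma)$ is admissible, then $\|fg\|_{\dot B^{1-\gamma}_{q,1}}\lesssim\|f\|_\bB\|g\|_{\dot B^{1-\gamma}_{q,1}}$.
\end{lem}

\begin{proof}
Let $P=\max\{p,q\}$ and $Q=\max\{p,q'\}$. We claim that
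\[
\|\dD_j(f\dD_kg)\|_q\lesssim\min\big\{2^{(k-j)d/P},\,2^{(j-k)d/Q}\big\}\|f\|_\bB\|\dD_kg\|_q .
\]
For $|j-k|\le4$, use $\bB\hookrightarrow L^\infty$. Otherwise only a part $\tilde f$ of $f$ with frequencies of size $2^{\max\{j,k\}}$ contributes, and $\|\tilde f\|_a\lesssim2^{-\max\{j,k\}d/a}\|f\|_\bB$ for $a\ge p$. By the inequalities of H\"older and Bernstein, the left side is $\lesssim\|\tilde f\|_P2^{kd/P}\|\dD_kg\|_q$ if $j>k$, and $\lesssim2^{jd/Q}\|\tilde f\|_Q\|\dD_kg\|_q$ if $j<k$. This proves the claim. Now sum, using $-d/Q<1-\gamma<d/P$.
\end{proof}

\begin{lem}\label{LA2}
Let $X$ be a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$. Then $f\mapsto f\circ X$ is bounded on $\bB$. The push-forward, defined by $\langle X_\#g,\phi\rangle=\langle g,\phi\circ X\rangle$, is bounded on $\dot B^{d/p-1}_{p,1}$. The bounds depend only on $d$, $p$ and the Lipschitz constants of $X^{\pm1}$.
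\end{lem}

\begin{proof}
For $1<a<\infty$, composition with $X$ is bounded for the norms $\|f\|_a$ and $\|\nabla f\|_a$. Hence $f\mapsto\dD_j((\dD_kf)\circ X)$ has norm $\lesssim\min\{1,2^{k-j}\}$ on $L^a$. By duality, $\dD_jX_\#\dD_k$ has norm $\lesssim\min\{1,2^{j-k}\}$ on $L^p$. Both claims follow by summation, since $0<d/p<1$.
\end{proof}

\begin{lem}[{\cite[Chapters 2--3]{BCD}}]\label{LA3}
Multiplication by an element of $\dot B^{d/2}_{2,1}$ is bounded on $\dot B^s_{2,1}$ for $-\frac d2<s\le\frac d2$, and on $\dot B^s_{2,\infty}$ for $-\frac d2\le s<\frac d2$. The same holds in Chemin--Lerner spaces, with H\"older's rule for the time exponents. For $1\le\varrho\le\varrho_1\le\infty$ and $s\in\R$,
\[
\|w\|_{\widetilde L^{\varrho_1}_T(\dot B^{s+2/\varrho_1}_{2,1})}\lesssim\|w(0)\|_{\dot B^s_{2,1}}+\|(\partial_t-\cL)w\|_{\widetilde L^\varrho_T(\dot B^{s-2+2/\varrho}_{2,1})}.
\]
\end{lem}

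\end{document}
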